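# A short proof of the central limit theorem for multilevel stochastic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Frikha's central limit theorem for the multilevel Robbins–Monro estimator. One induction on characteristic functions gives a Gaussian approximation that is uniform over the levels. Multiplying over the levels gives the theorem. The argument covers both strong-rate regimes and both families of step sizes, and it needs a weaker condition on the gain. It also yields the two-level (statistical Romberg) theorem.

## 1. Introduction

**Previous work.** Frikha [F] extended the multilevel Monte Carlo method of Heinrich, Kebaier and Giles [He, Ke, Gi] to stochastic approximation. His main result, [F, Theorem 2.11], is a central limit theorem (CLT) for the multilevel estimator. It is the analogue of the Monte Carlo CLT of Ben Alaya and Kebaier [BK].

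His proof unrolls each recursion into sums weighted by matrix products. It eliminates four groups of remainders with a lemma on such sums. It then checks a Lyapunov condition by Burkholder's inequality, applies a CLT for arrays, and finds the covariance from a separate matrix recursion. The coarsest level is handled by quoting the classical CLT for stochastic approximation.

I know of no other proof of this theorem. Crépey, Frikha, Louzi and Pagès [CFLP] follow the same plan for value-at-risk. Dereich [D] proves CLTs for a different, averaged multilevel scheme by comparison with a linearised system. The recent Gaussian approximations [HWZM, KS] concern a single scheme and also use an auxiliary linear process.

**What is new.** The remainder estimates, the array CLT, the covariance limit and the classical CLT are all replaced by one inequality, Lemma 2, which is proved by a one-step induction. There are no matrix products, martingale inequalities or auxiliary processes. The only limit theorems quoted in the proof are Lévy's continuity theorem and Karamata's theorem.

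The hypotheses are also weaker. For steps $\gamma_0/k$ and strong rate $\rho<1/2$, the condition $\lambda\gamma_0>\alpha/(\alpha-2\rho)$ of [F] becomes $\lambda\gamma_0>\alpha/(2\alpha-2\rho)$. Uniform square integrability replaces moments of order greater than two. Second derivatives and nondegenerate noise are not needed.

**Credit.** A recursion for characteristic functions was used by Fabian [Fa] for a single linear scheme, with the perturbations removed in a separate step; see also [R]. Related Fourier contraction arguments appear in [GTW, Ka]. Here the perturbations stay inside the induction, and the bound holds at every frequency and noise scale. This is what allows it to be summed over the levels. The mean-square estimate (8) is the classical argument of Chung [C]. The linearisation (9) and the delta-method argument in Section 5 follow [F].

**The printed statement.** All references to [F] are to its arXiv version. There, Theorem 2.11 has slips in the formula for the limit, and it omits an integrability hypothesis that its proof uses. Theorem 1 is the corrected statement. Section 5 matches the hypotheses one by one and shows that the theorem is false if the integrability hypothesis is dropped.

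## 2. Statement

Let $H:\mathbb R^d\times\mathbb R^q\to\mathbb R^d$ be Borel, and let $U^j$ be approximations of a random vector $U$, all on one probability space. Put
$$h(\theta)=\mathbb E H(\theta,U),\qquad h^j(\theta)=\mathbb E H(\theta,U^j).$$
The target is a zero $\theta_*$ of $h$, and $A=Dh(\theta_*)$. The scheme with bias parameter $j$ is
$$\theta^j_k=\theta^j_{k-1}-\gamma_kH(\theta^j_{k-1},U^j_k),\qquad \gamma_k=\gamma(k),$$
where the $U_k^j$ are independent copies of $U^j$.

Fix an integer $m\ge2$ and let $n=m^L$. The multilevel estimator is
$$\Theta_n=\theta^1_{M_0}+\sum_{\ell=1}^L\Big(\theta^{m^\ell}_{M_\ell}-\theta^{m^{\ell-1}}_{M_\ell}\Big).$$
The two schemes of level $\ell$ are driven by independent copies of the pair $(U^{m^\ell},U^{m^{\ell-1}})$. Different levels use independent samples. The initial values are bounded in $L^2$ and jointly independent of the samples. They may depend on one another in any way.

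Let $0<\rho\le1/2$ and $\alpha>\rho$. In the following hypotheses $j\in\{1,m,m^2,\dots\}$, and the constants do not depend on $j$.

**(A1)** Each $h^j$ has a zero $\theta^j_*$, and for some $\lambda>0$ and all $\theta$,
$$\langle\theta-\theta^j_*,h^j(\theta)\rangle\ge\lambda|\theta-\theta^j_*|^2.$$

**(A2)** The Jacobians $Dh^j$ are uniformly Lipschitz, $H(\theta_*,U^1)\in L^2$, and
$$\|H(\theta,U^j)-H(\theta',U^j)\|_2\le C|\theta-\theta'|.$$

**(A3)** $j^\alpha h^j(\theta_*)\to\mathcal E$, and $\|Dh^j(\theta_*)-A\|=O(j^{-\beta})$ for some $\beta>\rho$.

**(A4)** The vectors
$$G_\ell=m^{\rho\ell}\big(H(\theta_*,U^{m^\ell})-H(\theta_*,U^{m^{\ell-1}})\big)$$
converge in law to some $G$, and the $|G_\ell|^2$ are uniformly integrable.

**(A5)** The function $\gamma$ is positive and decreasing, and one of the following holds.

- It is regularly varying with index $-a$, where $0<a<1$. Set $\zeta=0$.
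- $\gamma(t)=\gamma_0/t$ for $t\ge1$, with $\lambda\gamma_0>\alpha/(2\alpha-2\rho)$. Set $\zeta=1/(2\gamma_0)$.

Fix $\kappa>0$. The sample sizes are $M_\ell=\lceil\gamma^{-1}(\tau_\ell)\rceil$, where
$$\tau_\ell=n^{-2\alpha}m^{2\rho\ell}w_\ell,\qquad w_0=1,\qquad w_\ell=\frac{\kappa\, m^{(1/2-\rho)\ell}}{\sum_{i=1}^Lm^{(1/2-\rho)i}}\quad(1\le\ell\le L).$$
The sample sizes of [F] are obtained with $\kappa=m^{1/2-\rho}$ if $\rho<1/2$, and with $\kappa=1/(m-1)$ if $\rho=1/2$.

For a matrix $B$ with $\langle u,Bu\rangle\ge\lambda|u|^2$ for all $u$, put
$$\Sigma(B,\Gamma)=\int_0^\infty e^{-t(B-\zeta I)}\,\Gamma\,e^{-t(B-\zeta I)^T}dt.$$
We have $\lambda>\zeta$ and $\|e^{-t(B-\zeta I)}\|\le e^{-(\lambda-\zeta)t}$. So $S=\Sigma(B,\Gamma)$ is continuous in $(B,\Gamma)$ and $\|S\|\le C\|\Gamma\|$. Integrating the derivative of the integrand gives
$$BS+SB^T-2\zeta S=\Gamma.\tag{1}$$

**Theorem 1.** *Assume (A1)–(A5), and that either $\alpha>2\rho$ or $(\alpha,\rho)=(1,\frac12)$. Then, as $L\to\infty$,*
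$$n^\alpha(\Theta_n-\theta_*)\Longrightarrow\mathcal N(-A^{-1}\mathcal E,\ \Sigma_*),$$
*where*
$$\Sigma_*=\Sigma\big(Dh^1(\theta^1_*),\operatorname{Cov}H(\theta^1_*,U^1)\big)+\kappa\,\Sigma(A,\operatorname{Cov}G).$$

## 3. Proof

### 3.1 The step sizes

There is a positive sequence $(g_k)_{k\ge0}$ with
$$g_k\sim\gamma_k,\qquad g_{k-1}/g_k=1+(2\zeta+o(1))\gamma_k.\tag{2}$$
Set $g_0=1$. If $\gamma_k=\gamma_0/k$, take $g_k=\gamma_k$.

In the regularly varying case, take $g_k=(1-a)k^{-1}\sum_{i\le k}\gamma_i$. Karamata's theorem [BGT, §1.5.6] says exactly that $g_k\sim\gamma_k$. Since $k\gamma_k\to\infty$,
$$\frac{g_{k-1}}{g_k}=\frac k{k-1}\Big(1-\frac{\gamma_k}{\sum_{i\le k}\gamma_i}\Big)=1+O(1/k)=1+o(\gamma_k).$$

### 3.2 The key inequality

Fix steps satisfying (2), and fix $s\in[\frac12,1]$ such that $c:=\frac12(\lambda-2\zeta s)>0$. Fix also a constant $C_0$ and a family $\mathcal Z$ of centred random vectors whose squared norms are uniformly integrable.

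Consider recursions
$$D_k=(I-\gamma_kB)D_{k-1}-\gamma_k(\sigma Z_k+R_k),\qquad 0<\sigma\le1,\tag{3}$$
adapted to a filtration $(\mathcal F_k)$. Write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_k]$. Assume that for some $\delta\ge0$, some $Z\in\mathcal Z$ and all $k\ge1$:

- **(a)** $B$ is a deterministic matrix with $\|B\|\le C_0$ and $\langle u,Bu\rangle\ge\lambda|u|^2$ for all $u$;
- **(b)** $Z_k$ is independent of $\mathcal F_{k-1}$ and has the law of $Z$;
- **(c)** $\mathbb E|D_k|^2+\mathbb E|R_k|^2\le C_0g_k$ and $\mathbb E|\mathbb E_{k-1}R_k|\le C_0g_k+\delta\sqrt{g_k}$.

Put $\Gamma=\operatorname{Cov}Z$, $S=\Sigma(B,\Gamma)$ and
$$\varphi_k(u)=\mathbb E_0e^{iu\cdot D_k},\qquad \psi_k(u)=e^{-\sigma^2g_ku^TSu/2},\qquad \Delta_k(u)=\mathbb E|\varphi_k(u)-\psi_k(u)|.$$

**Lemma 2.** *For every $\varepsilon>0$ there are $K$ and $k_0$, the same for all such recursions, such that for all $k\ge k_0$ and $u\in\mathbb R^d$,*
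$$\Delta_k(u)\le F_k(u):=Kg_k^s|u|+c^{-1}\delta\sqrt{g_k}\,|u|+\varepsilon\sigma^2g_k|u|^2.$$

*Proof.* Constants $C$ and terms $o(1)$, as $k\to\infty$, depend only on the fixed data. Write
$$x=g_k^s|u|,\qquad y=\sqrt{g_k}\,|u|,\qquad v=(I-\gamma_kB)^Tu.$$

*The bound contracts.* By (a), $|v|^2\le(1-2\lambda\gamma_k+C_0^2\gamma_k^2)|u|^2$. By (2), for $p\in\{\frac12,s\}$,
$$g_{k-1}^p|v|\le\big(1-(\lambda-2\zeta p+o(1))\gamma_k\big)\,g_k^p|u|.$$
Hence for large $k$, whatever the value of $K\ge0$,
$$F_{k-1}(v)\le(1-c\gamma_k)F_k(u).\tag{4}$$

*The error made in one step.* Suppose $x\le1$. By (3),
$$u\cdot D_k=v\cdot D_{k-1}+\xi+\eta,\qquad \xi=-\gamma_k\sigma\,u\cdot Z_k,\qquad \eta=-\gamma_k\,u\cdot R_k.$$
We make three comparisons.

First we remove $\eta$. By (b), (c) and $g_k\le Cg_k^s$,
$$\|\xi\|_2\le C\sqrt{\gamma_k}\,\sigma y,\qquad \|\eta\|_2\le C\sqrt{\gamma_k}\,x,\qquad \mathbb E|\mathbb E_{k-1}\eta|\le\gamma_k(Cx+\delta y).$$
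Also
$$|e^{i(\xi+\eta)}-e^{i\xi}-i\eta|=|e^{i\xi}(e^{i\eta}-1-i\eta)+i\eta(e^{i\xi}-1)|\le\eta^2+|\xi\eta|.$$
Multiply by $e^{iv\cdot D_{k-1}}$ and condition on $\mathcal F_{k-1}$. Using $x\le1$ and $\sigma y\le1+\sigma^2y^2$, we get
$$\begin{aligned}\mathbb E\big|\varphi_k(u)-\varphi_{k-1}(v)\,\mathbb Ee^{i\xi}\big|&\le\mathbb E|\mathbb E_{k-1}\eta|+\|\eta\|_2^2+\|\xi\|_2\|\eta\|_2\\&\le\gamma_k\big(Cx+\delta y+Cx\sigma^2y^2\big).\end{aligned}$$

Next we replace $\xi$ by a Gaussian. It is centred, with $\xi^2\le C\gamma_k\sigma^2y^2|Z_k|^2$ and $|\xi|\le Cx|Z_k|$. Taylor's formula gives
$$\big|\mathbb Ee^{i\xi}-e^{-\mathbb E\xi^2/2}\big|\le\mathbb E\min(\xi^2,|\xi|^3)+(\mathbb E\xi^2)^2\le C\gamma_k\,\omega(x)\,\sigma^2y^2,$$
where
$$\omega(x)=x+\sup_{Z\in\mathcal Z}\mathbb E\big[|Z|^2\min(1,x|Z|)\big].$$
The function $\omega$ is increasing, and $\omega(x)\to0$ as $x\to0$ by uniform integrability.

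Finally we compare the two Gaussians. By (1) and (2),
$$g_{k-1}(I-\gamma_kB)S(I-\gamma_kB)^T+\gamma_k^2\Gamma=g_k\big(S-\gamma_k\Gamma+o(\gamma_k)\big)+\gamma_k^2\Gamma=g_kS+o(\gamma_kg_k).$$
Since $t\mapsto e^{-t}$ is 1-Lipschitz on $[0,\infty)$,
$$\big|\psi_{k-1}(v)e^{-\mathbb E\xi^2/2}-\psi_k(u)\big|\le o(1)\,\gamma_k\sigma^2y^2.$$

All characteristic functions have modulus at most 1, so the three comparisons add up to
$$\Delta_k(u)\le\Delta_{k-1}(v)+\gamma_k\big[Cx+\delta y+(C\omega(x)+o(1))\sigma^2y^2\big]\qquad(x\le1).\tag{5}$$

*Induction.* Choose $x_0\in(0,1]$ and $k_0$ so that, for $k>k_0$, (4) holds and the coefficient in (5) satisfies $C\omega(x_0)+o(1)\le c\varepsilon$.

Then choose $K\ge\max(C/c,\,2/x_0)$ so large that $\Delta_{k_0}\le F_{k_0}$. This is possible uniformly over the recursions, because
$$\Delta_{k_0}(u)\le\big(\mathbb E|D_{k_0}|+\sqrt{g_{k_0}\|S\|}\big)|u|.$$

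Let $k>k_0$ and suppose $\Delta_{k-1}\le F_{k-1}$ everywhere. If $x>x_0$, then $\Delta_k(u)\le2\le Kx\le F_k(u)$. If $x\le x_0$, the bracket in (5) is at most $cF_k(u)$, so (4) gives
$$\Delta_k(u)\le(1-c\gamma_k)F_k(u)+c\gamma_kF_k(u)=F_k(u).\qquad\blacksquare$$

### 3.3 Each level has the form (3)

**The roots.** We may assume $\beta\le\alpha$. Put $A_j=Dh^j(\theta^j_*)$. Taking $\theta=\theta_*$ in (A1) gives $\lambda|\theta^j_*-\theta_*|\le|h^j(\theta_*)|$. With (A2) and (A3), this yields
$$|\theta^j_*-\theta_*|\le Cj^{-\alpha},\qquad\|A_j-A\|\le Cj^{-\beta}.\tag{6}$$
Letting $\theta\to\theta^j_*$ in (A1) gives $\langle u,A_ju\rangle\ge\lambda|u|^2$. The same then holds for $A$, so $A$ is invertible. From $0=h^j(\theta^j_*)=h^j(\theta_*)+A(\theta^j_*-\theta_*)+o(j^{-\alpha})$ we obtain
$$j^\alpha(\theta^j_*-\theta_*)\to-A^{-1}\mathcal E.\tag{7}$$

**One scheme.** Let $e^j_k=\theta^j_k-\theta^j_*$. By (A4) and telescoping, $H(\theta_*,U^j)$ is bounded in $L^2$. By (A2) and (6), so is $H(\theta^j_*,U^j)$. Expanding the square and using (A1) and (A2),
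$$\mathbb E|e^j_k|^2\le(1-2\lambda\gamma_k+C\gamma_k^2)\,\mathbb E|e^j_{k-1}|^2+C\gamma_k^2.$$
By (2), beyond an index independent of $j$, the ratio $b_k=\mathbb E|e^j_k|^2/g_k$ satisfies
$$b_k\le\big(1-(\lambda-\zeta)\gamma_k\big)b_{k-1}+C\gamma_k\le\max\big(b_{k-1},\,C/(\lambda-\zeta)\big).$$
Therefore
$$\mathbb E|e^j_k|^2\le Cg_k\quad\text{for all }j,k.\tag{8}$$

Let $\mathcal F_0$ be generated by the initial values of all levels. Within a level, let $\mathcal F_k$ be generated by $\mathcal F_0$ and the first $k$ samples of that level. Write the scheme as
$$e^j_k=(I-\gamma_kA_j)e^j_{k-1}-\gamma_k\big(H(\theta^j_*,U^j_k)+r^j_k\big),\tag{9}$$
where $r^j_k=H(\theta^j_{k-1},U^j_k)-H(\theta^j_*,U^j_k)-A_je^j_{k-1}$. By (A2),
$$\mathbb E_{k-1}|r^j_k|^2\le C|e^j_{k-1}|^2,\qquad |\mathbb E_{k-1}r^j_k|=|h^j(\theta^j_{k-1})-A_je^j_{k-1}|\le C|e^j_{k-1}|^2.\tag{10}$$

**The levels.** At level 0, equation (9) is already (3), with
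$$D^{(0)}_k=e^1_k,\quad B=A_1,\quad\sigma=1,\quad Z^{(0)}=H(\theta^1_*,U^1),\quad R_k=r^1_k.$$

At level $\ell\ge1$, put $j=m^\ell$ and $j'=m^{\ell-1}$. Subtracting the two equations (9) gives (3) for $D^{(\ell)}_k=e^j_k-e^{j'}_k$, with $B=A_j$, $\sigma=m^{-\rho\ell}$ and
$$Z^{(\ell)}=m^{\rho\ell}\big(H(\theta^j_*,U^j)-H(\theta^{j'}_*,U^{j'})\big),\qquad R_k=r^j_k-r^{j'}_k+(A_j-A_{j'})e^{j'}_{k-1}.$$

By (6), (8) and (10), conditions (a) and (c) hold at all levels with one constant $C_0$. We can take $\delta=0$ at level 0 and $\delta=Cm^{-\beta\ell}$ at level $\ell\ge1$.

The $Z^{(\ell)}$ are centred. By (A2) and (6), $\|Z^{(\ell)}-G_\ell\|_2\le Cm^{(\rho-\alpha)\ell}\to0$. So by (A4) the family $\mathcal Z=\{Z^{(\ell)}:\ell\ge0\}$ has uniformly integrable squared norms, and $\operatorname{Cov}Z^{(\ell)}\to\operatorname{Cov}G$.

Lemma 2 therefore applies to all levels with the same $K$ and $k_0$. Moreover
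$$S_\ell:=\Sigma(A_{m^\ell},\operatorname{Cov}Z^{(\ell)})\to\Sigma(A,\operatorname{Cov}G).\tag{11}$$

### 3.4 Multiplying over the levels

If $\alpha>2\rho$, choose $s$ with $\alpha/(2\alpha-2\rho)<s\le1$ and $2\zeta s<\lambda$. If $(\alpha,\rho)=(1,\frac12)$, take $s=1$. Both choices are allowed by (A5).

Since $\max_\ell\tau_\ell\to0$, we have $\min_\ell M_\ell\to\infty$, and $g_{M_\ell}/\tau_\ell\to1$ uniformly in $\ell\le L$. Also $\sum_{\ell\ge1}w_\ell=\kappa$, and $w_\ell\to0$ for each fixed $\ell\ge1$. So (11) gives
$$\Sigma_n:=\sum_{\ell=0}^L\frac{g_{M_\ell}}{\tau_\ell}\,w_\ell S_\ell\longrightarrow S_0+\kappa\,\Sigma(A,\operatorname{Cov}G)=\Sigma_*.$$

Now $\Theta_n-\theta^n_*=\sum_{\ell=0}^LD^{(\ell)}_{M_\ell}$, and the summands are independent given $\mathcal F_0$. Fix $z\in\mathbb R^d$ and apply Lemma 2 with $u=n^\alpha z$ and $k=M_\ell$. For numbers in the unit disc, $|\prod p_\ell-\prod q_\ell|\le\sum|p_\ell-q_\ell|$. Hence, for large $L$,
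$$\Big|\mathbb Ee^{iz\cdot n^\alpha(\Theta_n-\theta^n_*)}-e^{-z^T\Sigma_nz/2}\Big|\le C_z\Big(Kn^\alpha\sum_{\ell=0}^L\tau_\ell^s+\sum_{\ell=1}^Lm^{-(\beta-\rho)\ell}\sqrt{w_\ell}+\varepsilon\Big),\tag{12}$$
where $C_z$ does not depend on $\varepsilon$ or $L$.

The second sum tends to 0 by dominated convergence. For the first, $\tau_1,\dots,\tau_L$ is geometric with ratio $m^{\rho+1/2}>1$, so
$$n^\alpha\sum_{\ell=0}^L\tau_\ell^s\le n^{\alpha(1-2s)}+Cn^{\alpha-2s(\alpha-\rho)}w_L^s.$$
If $\alpha>2\rho$, both exponents are negative. If $(\alpha,\rho)=(1,\frac12)$, the right side is $1/n+C\kappa/L$. In both cases it tends to 0.

Since $\varepsilon$ is arbitrary, Lévy's continuity theorem gives $n^\alpha(\Theta_n-\theta^n_*)\Rightarrow\mathcal N(0,\Sigma_*)$. Adding (7) proves Theorem 1. $\blacksquare$

## 4. The two-level theorem

The same lemma gives the statistical Romberg CLT, [F, Theorem 2.9]. The sign of the bias below is the one obtained in the proof given there.

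Let $j$ now range over all positive integers. Fix $\nu\in(0,1)$ and put $j_n=\lceil n^\nu\rceil$. Define
$$\Theta^{sr}_n=\theta^{j_n}_{M_0}+\big(\theta^n_{M_1}-\theta^{j_n}_{M_1}\big).$$
The two levels are sampled as before, with $\tau_0=n^{-2\alpha}$ and $\tau_1=n^{-2\alpha+2\rho\nu}$.

**Corollary 3.** *Let $\alpha>\max(\rho,2\rho\nu)$. Assume (A1)–(A5) with three changes:*

- *in (A3), replace $O(j^{-\beta})$ by $o(j^{-\rho})$;*
- *in (A4), use the sequence $G_j=j^\rho(H(\theta_*,U^j)-H(\theta_*,U))$;*
- *in (A5), use the threshold $\alpha/(2\alpha-2\rho\nu)$.*

*Then*
$$n^\alpha(\Theta^{sr}_n-\theta_*)\Longrightarrow\mathcal N\Big(-A^{-1}\mathcal E,\ \Sigma\big(A,\operatorname{Cov}H(\theta_*,U)+\operatorname{Cov}G\big)\Big).$$

*Proof.* Section 3.3 applies, now with $\|A_j-A\|=o(j^{-\rho})$. At both levels $B\to A$.

The first level has $\sigma=1$, $\delta=0$ and $Z\to H(\theta_*,U)$ in $L^2$. The second has $\sigma=j_n^{-\rho}$, $\delta=o(\sigma)$ and $\|Z+G_{j_n}\|_2\to0$.

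Choose $s$ with $\alpha/(2\alpha-2\rho\nu)<s\le1$ and $2\zeta s<\lambda$. At both levels, $n^{2\alpha}\sigma^2g_{M_\ell}\to1$ and $n^\alpha g_{M_\ell}^s\to0$. So the bound of Lemma 2 at $u=n^\alpha z$ is $\varepsilon|z|^2+o(1)$. Multiply the two conditional characteristic functions and use (7). $\blacksquare$

## 5. Comparison with the printed theorem

This section checks that Theorem 1 covers [F, Theorem 2.11]. It is not part of the proof of Theorem 1.

### 5.1 Hypotheses

The ranges of $(\alpha,\rho)$, the steps, the sample sizes and the initial values allowed in [F] are all allowed here. Hypothesis (A1) is (HMR). Hypothesis (A3) consists of the weak-error and Jacobian-rate assumptions of [F], at the single point $\theta_*$.

**Hypothesis (A2).** The uniform Lipschitz property of $Dh^j$ is assumed in [F]. The condition $H(\theta_*,U^1)\in L^2$ is needed for the printed covariance to be finite. Assumption (HLH) reads
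$$|H(\theta,x)-H(\theta',x)|\le C(1+|x|^r)|\theta-\theta'|.$$
It gives the remaining part of (A2) once $\sup_j\mathbb E|U^j|^{2r}<\infty$. This moment bound holds for the Euler scheme under assumption (HD) of the theorem (Lipschitz $C^1$ coefficients). In general [F] takes it for granted; see Remark 2.2 and Step 4 of §3.6 there.

One could read [F] as requiring $Dh^j$ to be continuous everywhere but uniformly Lipschitz only near $\theta_*$. The proof covers this reading too. The bound $|h^j(\theta^j_*+e)-A_je|\le C|e|^2$ in (10) still holds for all large $j$, because its left side is also at most $C|e|$. For the finitely many other $j$, the left side is at most $\varepsilon'|e|+C_{\varepsilon'}|e|^2$ for any $\varepsilon'>0$. This adds $C\varepsilon'$ to $\delta$ at finitely many levels. The coefficient $c^{-1}$ in Lemma 2 does not depend on $C_0$, so (12) gains only a term $O(\varepsilon')$, and $\varepsilon'$ is arbitrary.

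**Convergence in (A4).** The relevant assumptions of [F] are:

- (HSR): $j^\rho(U^j-U)$ is bounded in $L^p$ for some $p>2$;
- (HDH): $H(\theta_*,\cdot)$ is almost surely differentiable at $U$;
- (HWR2): $m^{\rho\ell}(U^{m^\ell}-U^{m^{\ell-1}})$ converges stably to $V^m$.

The first two give
$$H(\theta_*,U^j)-H(\theta_*,U)=D_xH(\theta_*,U)(U^j-U)+o_{\mathbb P}(j^{-\rho}).$$
Subtracting consecutive levels and using the third gives $G_\ell\Rightarrow G=D_xH(\theta_*,U)V^m$.

**Integrability in (A4).** Step 5 of [F, §3.6] uses the stronger bound $\sup_\ell\mathbb E|G_\ell|^p<\infty$ for some $p>2$. It attributes this to (HLH), (HSR) and an undefined assumption (HRH).

The bound does follow, by Hölder's inequality, if $H(\theta_*,\cdot)$ is locally Lipschitz with a polynomially growing constant and the $U^j$ have bounded moments of all orders. As printed, however, (HLH) controls only the dependence on $\theta$. The next example shows that some integrability hypothesis must be included.

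**Example.** Let $W,W'$ be independent Brownian motions, and let $dX=dW$, $dY=X\,dW'$, started at 0. Let $U=(X_1,Y_1)$, and let $U^j=(X^j,Y^j)$ be its Euler approximation with $j$ steps. Take
$$H(\theta,(x,y))=\theta-f(y),\qquad f=\arctan+\operatorname{sgn},$$
with $m=2$, $\kappa=1$, $(\alpha,\rho)=(1,\frac12)$ and $\gamma_k=2/k$. By symmetry $h^j(\theta)=h(\theta)=\theta$. All the printed hypotheses hold; (HWR2) is proved in [BK].

For $M\ge2$ the scheme is explicit:
$$\theta^j_M=\sum_{k\le M}\frac{2(k-1)}{M(M-1)}f(Y^j_k).$$
Also $M_\ell\ge M_L=2nL$. So $n\Theta_n$ is a sum of independent, centred, uniformly bounded variables. Its variance is at least $n^2M_L^{-1}\,\mathbb P(Y^nY^{n/2}<0)$.

Given $W$, the variables $Y^n$ and $Y^{n/2}$ are Wiener integrals of the fine and coarse step approximations of $W$. They have opposite signs with probability $\vartheta/\pi$, where $\vartheta$ is the angle between these functions in $L^2[0,1]$. The squared distance from the fine approximation to the space of coarse step functions is
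$$\frac1{2n}\sum_{i\le n,\ i\text{ odd}}(W_{i/n}-W_{(i-1)/n})^2=\frac{1+o_{\mathbb P}(1)}{4n}.$$
The norm of the fine approximation is bounded in probability. Hence $\mathbb P(Y^nY^{n/2}<0)\ge c'n^{-1/2}$ for some $c'>0$ and all large $n$.

The variance of $n\Theta_n$ therefore tends to infinity. By Lindeberg's theorem, $n\Theta_n$ divided by its standard deviation is asymptotically normal. So $n\Theta_n$ is not tight.

### 5.2 The limit

The printed formula needs the following corrections.

1. It contains a vector $V$, whereas (HWR2) defines only $V^m$. One must read $V=\sqrt\kappa\,V^m$. For the Euler scheme this is the stable limit of $\sqrt j\,(U^j-U)$, by [BK].
2. Its level-0 term uses $Dh(\theta_*)$ and $H(\theta_*,U^1)$. The level-0 scheme has mean field $h^1$ and converges to $\theta^1_*$. The classical CLT invoked in [F] therefore gives $Dh^1(\theta^1_*)$ and $H(\theta^1_*,U^1)$, as in Theorem 1.
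3. The transpose belongs on the right-hand exponential. This agrees with the Lyapunov equation (1), which is the one written in the proof in [F].
4. The bias constant $\mathcal E(h,1,\theta^*)$ should be $\mathcal E(h,\alpha,\theta^*)$, which is our $\mathcal E$.
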